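\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the inverse Strichartz theorem]{A short proof of the
mass-critical inverse Strichartz theorem for 1d Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the inverse Strichartz theorem of Jao, Killip,
and Visan for one-dimensional Schr\"odinger operators with subquadratic
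potentials. It combines a fixed-time inequality with a local conservation law,
and needs no dispersive estimate or restriction theory. The resulting exponent
is optimal, and the constant depends on the potential only through a bound on
its second derivative.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{e:schr}
i\partial_t u=-\tfrac12\partial_x^2u+V(t,x)u
\quad\text{with}\quad u(0)=f\in L^2(\R).
\end{equation}
When $V$ has bounded derivatives of order two and higher, its solutions obey the
Strichartz inequality $\|u\|_{L^6_{t,x}}\lesssim\|f\|_{2}$ on compact time
intervals. An inverse theorem says that the two sides can be comparable only
if, at some moment, $u$ correlates with a single wavepacket. Statements of this
kind produce the profile decompositions used in the study of the mass-critical
nonlinear equation; see \cite{KV}.

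For $V=0$, such results go back to Bourgain \cite{Bourgain}, Merle and Vega
\cite{MV}, and Moyua, Vargas, and Vega \cite{MVV} in two dimensions. Carles and
Keraani \cite{CK} treated one dimension, and B\'egout and Vargas \cite{BV} all
dimensions. These works depend on the spacetime Fourier transform.

Jao, Killip, and Visan \cite{JKV} proved the one-dimensional theorem for
subquadratic potentials. They select a time interval by means of the dispersive
estimate and an inverse Hardy--Littlewood--Sobolev inequality. They then expand
the $L^4_{t,x}$ norm in wavepackets and bound the resulting four-particle kernel,
using the geometry of bicharacteristics and repeated integration by parts in
space and time. This last step requires time regularity of $V$ and decay of
$\partial_x^3V$. Jao \cite{Jao} later treated higher dimensions, without these
two hypotheses, by extending Tao's bilinear restriction theorem to
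Schr\"odinger operators with potentials.

We prove the theorem of \cite{JKV} without any of these tools. The only fact we
quote about \eqref{e:schr} is that it has a unitary flow preserving the Schwartz
class.

\subsection{The setup}
Let $V(t,x)$ be real, measurable, and smooth in $x$, with
\begin{equation}\label{e:V}
\|V\|_{L^\infty(\R\times[-1,1])}+\|\partial_x^kV\|_{L^\infty(\R\times\R)}<\infty
\quad\text{for each } k\ge2.
\end{equation}
Every potential considered in \cite{JKV} satisfies \eqref{e:V}. We write
$U(t,s)$ for the propagator of \eqref{e:schr} and put
\[
M=\|\partial_x^2V\|_{L^\infty(\R\times\R)},\qquad I=[-\tfrac12,\tfrac12].
\]
As in \cite{JKV}, for $\lambda>0$ and $z=(x_0,\xi_0)\in T^*\R\cong\R^2$ let
\[
S_\lambda f(x)=\lambda^{-1/2}f(x/\lambda),\qquad
\pi(z)f(x)=e^{i(x-x_0)\xi_0}f(x-x_0).
\]
Fix any Schwartz function $\psi$ with $\|\psi\|_2=(2\pi)^{-1/2}$.

\begin{thm}\label{t:main}
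Let $f\in L^2(\R)$ and $u(t)=U(t,0)f$, and set
\[
m=\sup_{z\in T^*\R,\ 0<\lambda\le1,\ t\in I}
|\langle\pi(z)S_\lambda\psi,u(t)\rangle|.
\]
Then, with a constant $C$ depending only on $\psi$,
\begin{equation}\label{e:main}
\|u\|_{L^6(I\times\R)}^6\le C(1+M)\,m^2\|f\|_2^4 .
\end{equation}
In particular, if $0<\eps\le\|u\|_{L^6(I\times\R)}$ and $\|f\|_2\le A$, then
\begin{equation}\label{e:inverse}
m\ge [C(1+M)]^{-1/2}\,\eps\bigl(\tfrac{\eps}{A}\bigr)^{\beta}
\quad\text{with}\quad\beta=2.
\end{equation}
\end{thm}

The bound \eqref{e:inverse} is the main theorem of \cite{JKV}, where $\beta$ is
left unspecified. No smaller $\beta$ is possible; see the remarks in
Section~\ref{s:L6}. Since $m\le\|f\|_2$, the estimate \eqref{e:main} also
contains the $L^6_{t,x}$ Strichartz inequality, which we do not assume. For the
free particle we recover the global statement as well.

\begin{cor}
If $V=0$, then \eqref{e:main} holds with $I$ replaced by $\R$, provided the
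supremum defining $m$ is taken over all $z\in T^*\R$, $\lambda>0$, and $t\in\R$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:main} to $\mu^{1/2}u(\mu^2t,\mu x)$ and let $\mu\to\infty$.
\end{proof}

\subsection{Ideas of proof}
The argument is built on the function
\[
\Lambda(a,b)=\int u(x)\,\overline{u(x+a)}\,\overline{u(x+b)}\,u(x+a+b)\,dx .
\]
Its value at the origin is $\|u\|_4^4$, and its average over $|a|,|b|\le\lambda$
is a local version of the fourth power of the Gowers $U^2$ norm \cite{Gowers}.

Suppose that at some time all wavepacket coefficients at scale $\lambda$ are at
most $m$. We show that the part of $|u|^2$ lying above height
$\sim m^2/\lambda$ is then controlled in $L^2$ by the amount $\Lambda$ drops
between the origin and scale $\lambda$. The Schr\"odinger equation, in turn,
limits how large this drop can be on average in time. Indeed, the drop is
expressed through the nonnegative flux of a conservation law. The potential
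enters that law only through the second difference
\[
V(x)-V(x+a)-V(x+b)+V(x+a+b)=O(M|ab|).
\]
Integrating over $\lambda$ then gives the $L^6$ norm. No scale has to be
selected, and no wavepacket is ever evolved.

Both steps have antecedents. The bound
$\|\hat g\|_4^4\le\|\hat g\|_\infty^2\|\hat g\|_2^2$ behind the inverse theorem
for the $U^2$ norm appears here in operator form. Truncating at a height tied
to the scale and then integrating over heights is a device from the theory of
refined Sobolev inequalities; we borrow it from Ledoux \cite{Ledoux}. The flux
bound is a variant, with a potential, of the estimate of Ozawa and Tsutsumi
\cite{OT} for $|\partial_x|^{1/2}(u\bar v)$, with $v$ a translate of $u$. Its
proof is an interaction Morawetz argument \cite{CKSTT}. The closest precedents
are those of Planchon and Vega \cite{PV} and Colliander, Grillakis, and Tzirakis
\cite{CGT}, who obtained one-dimensional bilinear estimates by integration by
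parts; see also Tao \cite{Tao}.

Section~\ref{s:prelim} fixes notation and records some simple identities. The
fixed-time inequality is proved in Section~\ref{s:fixed}. In Section~\ref{s:L6}
we state the flux bound and deduce Theorem~\ref{t:main}. The flux bound itself is
proved in Section~\ref{s:flux}.

\section{Preliminaries}\label{s:prelim}

We write $\hat g(k)=\int e^{-ikx}g(x)\,dx$ and $r_+=\max(r,0)$. Inner products
are linear in the first argument.

\subsection{Phase space transforms}
For $\chi\in\Sch(\R)$, the function $c(z)=\langle\chi,\pi(z)\psi\rangle$ is
Schwartz on $\R^2$, and $\chi=\int c(z)\,\pi(z)\psi\,dz$; see
\cite[Chapters 3 and 11]{Grochenig}. Moreover, $\pi(z_0)S_\lambda\pi(z)$ is a
unimodular multiple of $\pi(z')S_\lambda$ for some $z'$. This gives the standard
change of window inequality
\begin{equation}\label{e:window}
\sup_{z}|\langle v,\pi(z)S_\lambda\chi\rangle|
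\le\|c\|_{L^1}\sup_z|\langle v,\pi(z)S_\lambda\psi\rangle|
\qquad(v\in L^2,\ \lambda>0).
\end{equation}
Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,2]$, and set
$K=\|c\|_{L^1}^2$. This constant depends only on $\psi$.

\subsection{The Schr\"odinger propagator}
The following qualitative statement justifies our computations.

\begin{thm}[Fujiwara \cite{F1,F2}]\label{t:flow}
Under \eqref{e:V}, equation \eqref{e:schr} has a strongly continuous unitary
propagator $U(t,s)$ on $L^2(\R)$. If $f\in\Sch(\R)$, then $u(t)=U(t,0)f$ stays in
a bounded subset of $\Sch(\R)$ on compact time intervals and satisfies
\eqref{e:schr} in time-integrated form.
\end{thm}

By the equation, such a solution is Lipschitz on $I$ with respect to every
Schwartz seminorm.

\subsection{Parallelogram averages}
Given $v\in\Sch(\R)$, let $w_a(x)=v(x+a)\overline{v(x)}$ and
\[
\Lambda(a,b)=\int v(x)\,\overline{v(x+a)}\,\overline{v(x+b)}\,v(x+a+b)\,dx
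=\int w_a(x+b)\overline{w_a(x)}\,dx.
\]
This is a Schwartz function on $\R^2$, and $\Lambda(a,b)=\Lambda(b,a)$. Define
\[
R(a)=\Lambda(a,0)=\|w_a\|_2^2,\qquad
G(a,b)=R(a)-\Re\Lambda(a,b),\qquad
J(a,b)=\int_0^b\Im\Lambda(a,b')\,db'.
\]

\begin{lma}\label{l:basic}
The function $G$ is even in $b$, and
\begin{gather}
0\le G(a,b)\le2R(a),\qquad \int R(a)\,da=\|v\|_2^4,\label{e:GR}\\
\|v\|_4^4-\Re\Lambda(a,b)=G(0,a)+G(a,b),\label{e:drop}\\
\int_0^\infty\!\!\int_\R|J(a,b)|\,da\,\frac{db}{b^2}\le\frac\pi2\|v\|_2^4.
\label{e:J}
\end{gather}
\end{lma}

\begin{proof}
We have $G(a,b)=\frac12\|w_a(\cdot+b)-w_a\|_2^2$, which gives the evenness and
the bounds on $G$. The integral of $R$ is computed by Fubini's theorem. By the
symmetry of $\Lambda$, we have $G(0,a)=\|v\|_4^4-R(a)$, which gives
\eqref{e:drop}. Finally, Plancherel's theorem gives
$\Lambda(a,b)=\frac1{2\pi}\int e^{ibk}|\hat w_a(k)|^2\,dk$, so
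\[
J(a,b)=\frac1{2\pi}\int\frac{1-\cos bk}{k}\,|\hat w_a(k)|^2\,dk .
\]
As $\int_0^\infty(1-\cos bk)\,b^{-2}\,db=\frac\pi2|k|$, we obtain
$\int_0^\infty|J(a,b)|\,b^{-2}\,db\le\frac\pi2R(a)$, and \eqref{e:J} follows.
\end{proof}

\section{A fixed-time estimate}\label{s:fixed}

Let $\gamma_\lambda(a)=\lambda^{-1}(1-|a|/\lambda)_+$. This is the probability
density of $s'-s$ when $s$ and $s'$ are independent and uniform on $[0,\lambda]$.

\begin{prop}\label{p:fixed}
Let $v\in\Sch(\R)$ and $\lambda>0$, and suppose that
$|\langle\pi(z)S_\lambda\psi,v\rangle|\le m$ for all $z$. Then, with
$\kappa=Km^2/\lambda$,
\[
\int\bigl(|v|^2-\kappa\bigr)_+^2\,dx
\le\iint\bigl[G(0,a)+G(a,b)\bigr]\gamma_\lambda(a)\gamma_\lambda(b)\,da\,db .
\]
\end{prop}

\begin{proof}
For $y\in\R$, consider the Hankel operator
\[
T_yg(s)=\frac1\lambda\int_0^\lambda v(y+s+r)g(r)\,dr
\quad\text{on } L^2([0,\lambda]).
\]
Its squared Hilbert--Schmidt norm is an average of $|v|^2$:
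\[
\sigma(y):=\|T_y\|_{\HS}^2
=\lambda^{-2}\int_{[0,\lambda]^2}|v(y+s+r)|^2\,ds\,dr.
\]
Likewise,
\[
\|T_yT_y^*\|_{\HS}^2=\lambda^{-4}\int_{[0,\lambda]^4}
v(y+s+r)\,\overline{v(y+s'+r)}\,\overline{v(y+s+r')}\,v(y+s'+r')
\,ds\,ds'\,dr\,dr'.
\]
Integrating in $y$ turns the integrand into $\Lambda(s'-s,r'-r)$. Hence
\begin{equation}\label{e:trace}
\int\|T_yT_y^*\|_{\HS}^2\,dy
=\iint\Re\Lambda(a,b)\,\gamma_\lambda(a)\gamma_\lambda(b)\,da\,db .
\end{equation}

Next we bound the operator norm. Let $h(x)=\lambda^{-1}v(y+x)\chi(x/\lambda)$.
If $g$ is extended by zero, then $T_yg$ is the restriction to $[0,\lambda]$ of
the convolution of $h$ with $g(-\,\cdot)$. By Plancherel's theorem and
\eqref{e:window},
\[
\|T_y\|^2\le\|\hat h\|_\infty^2
=\lambda^{-1}\sup_\xi|\langle v,\pi(y,\xi)S_\lambda\chi\rangle|^2\le\kappa .
\]
We also have $\|T_y\|^2\le\sigma(y)$. Therefore
\[
\|T_yT_y^*\|_{\HS}^2\le\|T_y\|^2\|T_y\|_{\HS}^2
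\le\sigma(y)\min\{\sigma(y),\kappa\}\le\Phi(\sigma(y)),
\quad\text{where}\quad\Phi(\tau)=\tau^2-(\tau-\kappa)_+^2 .
\]
The function $\Phi$ is convex, since $\Phi'(\tau)=2\min\{\tau,\kappa\}$. So
Jensen's inequality yields
\[
\int\|T_yT_y^*\|_{\HS}^2\,dy\le\int\Phi(|v|^2)\,dx
=\|v\|_4^4-\int\bigl(|v|^2-\kappa\bigr)_+^2\,dx.
\]
Combining this with \eqref{e:trace} and \eqref{e:drop} proves the proposition.
\end{proof}

\section{A refined $L^6$ estimate}\label{s:L6}

From now on $u(t)=U(t,0)f$. For Schwartz $f$, we form $\Lambda$, $R$, $G$, and
$J$ from $v=u(t)$ and write $t$ as their first argument. All the information we
need about the evolution is contained in the following flux bound.

\begin{prop}\label{p:flux}
Let $f\in\Sch(\R)$ and $\omega(b)=\sup_{|a|\le1}\int_IG(t,a,b)\,dt$. Then
\[
\int_0^1\omega(b)\,\frac{db}{b^2}\le(5+M)\|f\|_2^4 .
\]
\end{prop}

We prove this in the next section, and first use it to finish the main argument.

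\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $f$ is Schwartz and nonzero, so that $m>0$. Put $\rho=|u|^2$
and $\kappa_0=Km^2$. For $0<\lambda\le1$, apply Proposition~\ref{p:fixed} to
$u(t)$ and integrate over $t\in I$. Since $\gamma_\lambda$ is supported in
$[-1,1]$, this gives
\[
\iint_{I\times\R}\Bigl(\rho-\frac{\kappa_0}{\lambda}\Bigr)_+^2\,dx\,dt
\le2\int\omega(|b|)\gamma_\lambda(b)\,db
\le\frac4\lambda\int_0^\lambda\omega(b)\,db .
\]
Now integrate against $\lambda^{-2}\,d\lambda$ on $(0,1]$, substituting
$\kappa=\kappa_0/\lambda$ on the left. By Proposition~\ref{p:flux},
\[
\frac1{3\kappa_0}\iint_{I\times\R}(\rho-\kappa_0)_+^3\,dx\,dt
\le2\int_0^1\omega(b)\,\frac{db}{b^2}\le2(5+M)\|f\|_2^4 .
\]
Considering the cases $\rho\ge2\kappa_0$ and $\rho<2\kappa_0$ separately, we see
that $\rho^3\le8(\rho-\kappa_0)_+^3+4\kappa_0^2\rho$. Conservation of mass then
gives
\[
\|u\|_{L^6(I\times\R)}^6\le48(5+M)K\,m^2\|f\|_2^4+4K^2m^4\|f\|_2^2 .
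\]
As $m\le\|f\|_2$, this proves \eqref{e:main}.

For general $f\in L^2$, take Schwartz functions $f_n\to f$. By unitarity, the
corresponding solutions converge to $u$ in $L^\infty_tL^2_x$. Hence their
suprema $m_n$ converge to $m$, and a subsequence of the solutions converges
almost everywhere on $I\times\R$. Fatou's lemma gives \eqref{e:main}, and
\eqref{e:inverse} follows by rearranging.
\end{proof}

\begin{rmks}
Neither of the following is used elsewhere.
\begin{itemize}
\item The smoothness in \eqref{e:V} can be reduced to
$\partial_x^2V\in L^\infty$. Let $V_n$ be the convolution of $V$ in $x$ with an
even probability density in $C_c^\infty((-\frac1n,\frac1n))$. Then $V_n$ obeys
\eqref{e:V}, with $\|\partial_x^2V_n\|_\infty\le M$ and
$\|V_n-V\|_\infty\le M/n^2$. By Duhamel's formula the propagator for $V$ exists,
and on $I$ it is the uniform limit in operator norm of those for $V_n$. The
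limiting argument above now applies.

\item The exponent $\beta=2$ is optimal even for $V=0$. For signs $\epsilon_n$
and an interval $Q\subset\{1,\dots,N\}$, consider the free solution
$p_Q(t,x)=\sum_{n\in Q}\epsilon_ne^{i(nx-n^2t/2)}$, and let $p$ be the full sum.
Following Salem and Zygmund \cite{SZ}, we can choose the signs so that
$\|p_Q\|_\infty\lesssim(|Q|\log N)^{1/2}$ for all $Q$. Indeed, $p_Q$ is periodic
with gradient $O(N^3)$, so it suffices to apply Hoeffding's inequality and a
union bound over $Q$ and an $N^{-3}$-net. For $\lambda\le1$, summation by parts
on each block $j\le\lambda(n-\xi)<j+1$ then gives
\[
|\langle p(t),\pi(y,\xi)S_\lambda\psi\rangle|
=\lambda^{1/2}\Bigl|\sum_n\epsilon_ne^{i(ny-n^2t/2)}\,
\overline{\hat\psi(\lambda(n-\xi))}\Bigr|\lesssim(\log N)^{1/2}.
\]
Let $f(x)=p(0,x)\varphi(x/N)$, where
$0\ne\hat\varphi\in C_c^\infty((-\frac12,\frac12))$. Then $u$ is a superposition
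of Galilean boosts of $p$ with weight $\hat\varphi/2\pi$, so
$m\lesssim(\log N)^{1/2}$. The $N$ terms of $f$ have disjoint Fourier supports.
Thus $\|f\|_2\sim N$, and $\|xu(t)\|_2\le\|xf\|_2+\|f'\|_2\lesssim N\|f\|_2$ on
$I$. Half of the mass therefore stays in a region $|x|\lesssim N$, and H\"older's
inequality gives $\|u(t)\|_6^6\gtrsim N^4$. With $\eps\sim N^{2/3}$ and
$A\sim N$ we have $\eps(\eps/A)^\beta\sim N^{(2-\beta)/3}$, so \eqref{e:inverse}
fails as $N\to\infty$ if $\beta<2$.
\end{itemize}
\end{rmks}

\section{Proof of Proposition~\ref{p:flux}}\label{s:flux}

We first show that $J$ is a nearly conserved density in the variable $a$, with
flux $G$.

\begin{lma}\label{l:law}
For almost every $t$,
\begin{equation}\label{e:law}
\partial_tJ+\partial_aG=E
\quad\text{with}\quad |E(t,a,b)|\le\tfrac12M|a|\,b^2R(t,a).
\end{equation}
\end{lma}

\begin{proof}
The product
$F=u(t,x_1)\overline{u(t,x_2)}\,\overline{u(t,x_3)}\,u(t,x_4)$ solves
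\[
i\partial_tF=-\tfrac12(\partial_1^2-\partial_2^2-\partial_3^2+\partial_4^2)F+WF,
\qquad W=V(t,x_1)-V(t,x_2)-V(t,x_3)+V(t,x_4).
\]
The differential operator here can be written as
\[
\partial_1^2-\partial_2^2-\partial_3^2+\partial_4^2
=2(\partial_2+\partial_4)(\partial_3+\partial_4)
+(\partial_1+\partial_2+\partial_3+\partial_4)
(\partial_1-\partial_2-\partial_3-\partial_4).
\]
Substitute $(x_1,x_2,x_3,x_4)=(x,x+a,x+b,x+a+b)$. The first term on the right
becomes $2\partial_a\partial_b$, and the second becomes a total derivative in
$x$. Integrating in $x$, we find
\begin{equation}\label{e:Lambda}
i\partial_t\Lambda=-\partial_a\partial_b\Lambda+\Theta,
\qquad \Theta=\int WF\,dx .
\end{equation}
On this parallelogram
$W=\int_0^a\!\int_0^b\partial_x^2V(t,x+a'+b')\,db'\,da'$. Hence, by the
Cauchy--Schwarz inequality,
\[
|\Theta|\le M|ab|\int|w_a(x+b)||w_a(x)|\,dx\le M|ab|\,R(t,a).
\]
The real part of \eqref{e:Lambda} reads
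$\partial_t\Im\Lambda+\partial_b\partial_aG=-\Re\Theta$. Integrating from $0$ to
$b$ and using $G(t,a,0)=0$, we obtain \eqref{e:law}.
\end{proof}

Fix $0<b\le1$ and $|a_0|\le1$. The cutoff $\eta(a)=\min\{1,(2-ba)_+\}$ equals $1$
for $a\le1/b$, and in particular at $a_0$. It decreases linearly to $0$ on
$[1/b,2/b]$. Multiplying \eqref{e:law} by $\eta$ and integrating by parts on
$[a_0,\infty)$ gives
\[
G(t,a_0,b)=\frac{d}{dt}\int_{a_0}^\infty\eta J\,da
+b\int_{1/b}^{2/b}G\,da-\int_{a_0}^\infty\eta E\,da .
\]
Integrate over $t\in I$, use $G\le2R$ and the bound on $E$, and take the supremum
over $a_0$. This yields
\[
\omega(b)\le\sum_{\pm}\int_\R|J(\pm\tfrac12,a,b)|\,da
+\iint_{I\times\R}\Bigl[2b\,\mathbf 1_{\{1\le ab\le2\}}
+\tfrac12M|a|\,b^2\,\mathbf 1_{\{|a|b\le2\}}\Bigr]R(t,a)\,da\,dt .
\]
Finally, integrate against $b^{-2}\,db$ on $(0,1]$. By \eqref{e:J} and
conservation of mass, the two terms involving $J$ contribute at most
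$\pi\|f\|_2^4$ together. For each $a$, the expression in brackets contributes at
most $2\log2+M$, while $\int R(t,a)\,da=\|f\|_2^4$ by \eqref{e:GR}. Thus
\[
\int_0^1\omega(b)\,\frac{db}{b^2}\le(\pi+2\log2+M)\|f\|_2^4\le(5+M)\|f\|_2^4 .
\]
This proves Proposition~\ref{p:flux}, and with it Theorem~\ref{t:main}. \qed

\end{document}
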